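\documentclass[a4paper]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newcommand{\bbN}{\mathbb{N}}\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}\newcommand{\bbF}{\mathbb{F}}\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cF}{\mathcal{F}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cQ}{\mathcal{Q}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}\newcommand{\fP}{\mathfrak{P}}
\def\dres{\partial{\rm Res}}\def\ord{{\rm ord}}\def\Jac{{\rm Jac}}
\def\MV{{\rm MV}}\def\Ch{{\rm Ch}}\def\vol{{\rm vol}}\def\ags{{\rm ags}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Exact determinantal formulas for the sparse differential resultant}
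\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\fP$ be a generic system of $n$ ordinary Laurent differential polynomials in $n-1$ differential variables whose sparse differential resultant $\dres(\fP)$ exists. With no further hypothesis, we construct a Sylvester style matrix whose maximal minors have greatest common divisor $\dres(\fP)$, and we write $\dres(\fP)$ as a quotient of two determinants of single exponential size. The columns are indexed by products of Wronskians. Monomials cannot serve this purpose: for two dense nonlinear equations of the same order $s\geq 3$, every differential resultant formula with monomial rows and columns is zero. We also compute the orders of $\dres(\fP)$ exactly from the exponent vectors, and we obtain unconditional degree bounds in terms of mixed volumes.
\end{abstract}

\section{Introduction}

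Resultant matrices reduce the elimination of variables to linear algebra. For differential polynomials, the natural procedure is to differentiate the equations, multiply the derivatives by monomials, and take the determinant of the coefficient matrix. Consider two generic equations of order three and degree two,
\begin{equation}\label{eq-intro}
\bbF_i=\sum_{|\alpha|\leq 2}a_{i,\alpha}\,u^{\alpha_0}(u')^{\alpha_1}(u'')^{\alpha_2}(u''')^{\alpha_3},\qquad i=1,2.
\end{equation}
Their differential resultant is an irreducible polynomial in the coefficients and their first three derivatives. We will see that the procedure returns zero for \eqref{eq-intro}, whichever derivatives and monomials are used. We then give a replacement that works for every system.

For algebraic polynomials the theory is well developed. Canny and Emiris \cite{CE} built matrices whose determinants have the sparse resultant as greatest common divisor, and D'Andrea \cite{DA} wrote it as the quotient of a determinant by one of its minors. It is also the determinant of a Koszul complex \cite{GKZ}, \cite{DJ}.

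In the differential case, determinantal formulas are known for linear operators \cite{Ch} and have been studied for linear systems \cite{R13}. The nonlinear formula of Carr\`a Ferro \cite{CF} often vanishes identically. The differential resultant was defined in \cite{GLY}, and its sparse version $\dres(\fP)$ by Li, Yuan and Gao \cite{LYG}. They bounded its orders by Jacobi numbers and, for dense systems, its degrees by mixed volumes. Zhang, Yuan and Gao \cite{ZYG} found a nonzero determinant divisible by the resultant of two dense equations of order one. Recent work on differential elimination has concentrated on support bounds and interpolation; see \cite{JL} and its references.

The closest work is Rueda's \cite{R}. She differentiates a super essential system, replaces the coefficients of the derivatives by independent ones to get an algebraic system $\ags(\fP)$, and specializes its Canny--Emiris determinants by a map $\Xi$. Her main result \cite[Theorem 6.11]{R} states that $\Xi(Q)$ is a multiple of $\dres(\fP)$ for a suitable factor $Q$ of such a determinant, provided that an elimination ideal has codimension one and that $\Xi(Q)\neq0$. Her mixed volume bounds have similar hypotheses. She asks when the specializations are nonzero, and whether $\dres(\fP)$ is a quotient of two determinants.

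Section \ref{sec-monomial} shows that the hypothesis $\Xi(Q)\neq0$ fails for a large class of dense systems, including \eqref{eq-intro}. Thus the nonvanishing theorem of \cite{ZYG} does not extend to arbitrary order. The rest of the paper assumes only that $\dres(\fP)$ exists. In Section \ref{sec-order} the Jacobi bound is replaced by an equality (Theorem \ref{thm-order}). Section \ref{sec-L} attaches to $\fP$ a system of $L$ polynomials in $L-1$ variables and a space of Wronskians. Section \ref{sec-formulas} contains the main results. There $\dres(\fP)$ is obtained, with exponent one and no extraneous factor, in three ways: as the greatest common divisor of the maximal minors of an explicit matrix (Theorem \ref{thm-gcd}), as the quotient of a determinant by one of its minors (Corollary \ref{cor-macaulay}), and as a quotient of two determinants of linear forms (Theorem \ref{thm-complex}). Section \ref{sec-degree} proves the degree bounds of \cite{R} without their specialization hypotheses, and extends the bound of \cite{LYG} to sparse systems.

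Several tools are borrowed. Linearization by K\"ahler differentials goes back to Johnson \cite{Jo}, and Lemma \ref{lem-jacobi} follows Murota's combinatorial relaxation \cite{Mu}. Recovering a solution from the gradient of the resultant is a classical idea, used in \cite{LYG}. Theorem \ref{thm-complex} applies Cayley's method for vector bundles \cite[Chapter 3]{GKZ}, \cite{Bu} on the closure of a parametrized variety, a device also found in \cite{BEM}.

\section{Differential resultant formulas with monomial bases}\label{sec-monomial}

Let $U=\{u_1,\ldots,u_{n-1}\}$ be differential indeterminates and $u_{j,r}=\partial^ru_j$. We consider the system $\fP$ of polynomials
\[\bbF_i=\sum_{h=0}^{l_i}a_{i,h}M_{i,h},\qquad l_i\geq1,\quad i=1,\ldots,n.\]
For each $i$, the $M_{i,h}$ are distinct Laurent monomials in the $u_{j,r}$. The coefficients are differential indeterminates over $\bbQ$. Put $A_i=\{a_{i,0},\ldots,a_{i,l_i}\}$, $A=\cup_iA_i$ and $\overline A=A\setminus\{a_{1,0},\ldots,a_{n,0}\}$.

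We assume throughout that $\fP$ is {\sf Laurent differentially essential}, that is, $[\fP]\cap\bbQ\{A\}$ has codimension one. This ideal is then the general component of an irreducible polynomial $R=\dres(\fP)$, defined up to a nonzero rational factor. Let $\omega_i=\ord(R,A_i)\in\bbN\cup\{-\infty\}$ and $I=\{i\mid\omega_i\geq0\}$. We use the following facts from \cite{LYG} and \cite{Ritt}.
\begin{itemize}
\item[(R1)] A polynomial in $\bbQ\{A\}$ lies in $[\fP]$ if and only if it vanishes when each $a_{i,0}$ is replaced by $\zeta_i:=-\sum_{h\geq1}a_{i,h}M_{i,h}/M_{i,0}$.
\item[(R2)] If $i\in I$, then $R$ has order $\omega_i$ in every $a_{i,h}$, and $R$ divides every element of $[\fP]\cap\bbQ\{A\}$ of order at most $\omega_i$ in $a_{i,0}$.
\end{itemize}

In \cite{R}, a {\sf differential resultant formula} is the determinant of a square matrix of the following kind. Its rows are the coefficient vectors of Laurent monomial multiples of derivatives $\partial^k\bbF_i$. Its columns are indexed by a set of monomials that includes all those occurring in the rows. The system $\ags(\fP)$ consists of generic polynomials with the supports of finitely many $\partial^k\bbF_i$, and $\Xi$ restores the original coefficients.

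\begin{thm}\label{thm-zero}
Suppose that each $\bbF_i$ contains exactly the monomials of degree at most $d_i\geq1$ in the $u_{j,r}$ with $r\leq s$. If $d_1,d_n\geq2$ and $(n-1)s\geq3$, then every differential resultant formula for $\fP$ is zero. Moreover $\Xi(Q)=0$ for every $Q$ in the elimination ideal of $\ags(\fP)$.
\end{thm}
\begin{proof}
Write $y_j=u_{j,s}$, introduce new variables $e_1,\ldots,e_{n-1}$, and put $G_i=\sum_je_j\,\partial\bbF_i/\partial y_j$. We claim that, for general complex coefficients, the $2n$ equations $\bbF_i=G_i=0$ have a solution with no zero coordinate.

At any point with $e\neq0$ these equations are $2n$ independent linear conditions on the coefficients. Hence the pairs (point, coefficients) that satisfy them form an irreducible variety. Choose three distinct derivatives $z_1,z_2,z_3$ of order less than $s$, and specialize to
\[\bbF_1=z_1+y_1^2,\qquad \bbF_i=y_i\quad(1<i<n),\qquad \bbF_n=z_2+y_1z_3.\]
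At the origin, with $e=(1,0,\ldots,0)$, the equations hold. Their differentials are $dz_1$, $2dy_1$, the $dy_i$ and $de_i$ for $1<i<n$, $dz_2$ and $dz_3$, which are independent. So the variety dominates the coefficient space. Its dense open subset of points with nonzero coordinates does too, and the claim follows.

Give $u_{j,r}$ weight $\max(r-s,0)^2$. Then $\bbF_i$ is homogeneous of weight zero. For $k\geq1$, the part of highest weight of $\partial^k\bbF_i$ is $\sum_ju_{j,s+k}\,\partial\bbF_i/\partial y_j$. Extend the solution above by $u_{j,s+k}=e_j$ for all $k\geq1$. We get a point $x$, with nonzero coordinates, at which all these parts of highest weight vanish.

Given a matrix as above, form the vector whose entry at a column monomial $M$ is $M(x)$ if $M$ has the largest weight among the columns, and $0$ otherwise. This vector is nonzero and is annihilated by every row. So the determinant vanishes.

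Finally, multiply each coordinate of $x$ by $\lambda$ raised to its weight, and let $\lambda\to\infty$. The new point is a common zero of the $\partial^k\bbF_i$ once one coefficient of highest weight in each of them is changed by $O(1/\lambda)$. So $Q$ vanishes at the changed coefficients, and $\Xi(Q)=0$ by continuity.
\end{proof}

\section{The order of the sparse differential resultant}\label{sec-order}

Let $J_i$ be the Jacobi number of the order matrix $(\ord(\bbF_l,u_j))_{l\neq i}$, and let $\gamma$ be the sum of the lowest orders with which the $u_j$ occur. For super essential systems it is known that $\omega_i\leq J_i-\gamma$; see \cite{LYG} and \cite[Theorem 6.4]{R}. In this section we compute $\omega_i$.

Let $\alpha_{i,h}$ be the exponent vector of $M_{i,h}/M_{i,0}$, with coordinates $\alpha_{i,h}(j,r)$. Let $\Lambda_i$ be the $\bbQ$-span of the $\alpha_{i,h}$, and $\Lambda=\sum_i\Lambda_i$. For subspaces $\Lambda'_1,\ldots,\Lambda'_m$ and a set $X$ of $m$ indices $j$, define
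\[\Jac(\Lambda'_1,\ldots,\Lambda'_m;X):=\max\Big\{\sum_{j\in X}r_j\ \Big|\ \det\big(\alpha_l(j,r_j)\big)_{l,j}\neq0\text{ for some }\alpha_l\in\Lambda'_l\Big\}.\]
This number is $0$ if $m=0$.

Put $\cK=\bbQ\langle\overline A,U\rangle$ and $\cD=\cK[\partial]$. The module $\Omega$ of K\"ahler differentials of $\cK$ over $\bbQ\langle\overline A\rangle$ is free over $\cD$ on the $du_j$, with $\partial\,df=d\,\partial f$. We write $\Omega_X$ for the summand generated by the $du_j$, $j\in X$. The forms $w_{j,r}=du_{j,r}/u_{j,r}$ are a $\cK$-basis of $\Omega$, and
\begin{equation}\label{eq-w}
\partial w_{j,r}=\frac{u_{j,r+1}}{u_{j,r}}\,(w_{j,r+1}-w_{j,r}).
\end{equation}
With $w(\alpha)=\sum\alpha(j,r)w_{j,r}$ we have
\[\xi_i:=-d\zeta_i=\sum_{h\geq1}b_{i,h}\,w(\alpha_{i,h}),\qquad b_{i,h}:=a_{i,h}M_{i,h}/M_{i,0}.\]
The $b_{i,h}$ are differential indeterminates over $\bbQ\langle U\rangle$.

\begin{lem}\label{lem-dep}
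Let $\tau\in(\bbN\cup\{-\infty\})^n$. The forms $\partial^k\xi_i$, $0\leq k\leq\tau_i$, are linearly dependent over $\cK$ if and only if $\tau_i\geq\omega_i$ for all $i$.
\end{lem}
\begin{proof}
They are dependent exactly when the $\partial^k\zeta_i$ are algebraically dependent over $\bbQ\langle\overline A\rangle$. Now apply (R1) and (R2).
\end{proof}

\begin{lem}\label{lem-jacobi}
Let $|X|=m$. Let $\beta_1,\ldots,\beta_m$ be finitely supported vectors indexed by $X\times\bbN$, with entries in a subfield of $\cK$ over which the $u_{j,r}$ are algebraically independent. Then
\[\dim_\cK\Omega_X\Big/\sum_l\cD w(\beta_l)=\max\Big\{\sum_{j\in X}r_j\ \Big|\ \det(\beta_l(j,r_j))\neq0\Big\}.\]
If all these determinants vanish, the dimension is infinite.
\end{lem}
\begin{proof}
Regard the $\beta_l$ as the rows of a matrix. Suppose that all the determinants vanish. By Rado's theorem on independent transversals \cite{Ra}, there is $X'\subseteq X$ such that the columns $(j,r)$, $j\in X'$, have rank less than $|X'|$. The projection of our submodule to $\Omega_{X'}$ then has fewer than $|X'|$ generators, so the dimension is infinite.

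Otherwise take an optimal $(r_j)$. The set $B=\{(j,r_j)\}$ is a common basis of the column matroid and of the partition matroid given by $j$, of maximum weight for the weights $r$. By Frank's theorem \cite{Fr}, we can write $r=c_1(j,r)+c_2(j,r)$ with integers $c_1,c_2$, so that $B$ has maximum $c_1$-weight in the first matroid and maximum $c_2$-weight in the second. Put $d_j=-c_2(j,r_j)$. Then $r+d_j\leq c_1(j,r)$, with equality on $B$. So $B$ is a column basis of maximum weight for the weights $r+d_j$.

By row operations, make the columns in $B$ an identity matrix. By maximality, the row with a $1$ at $(j,r_j)$ has no entry of weight greater than $r_j+d_j$. Filter $\Omega_X$ by giving $w_{j,r}$ weight $r+d_j$. The associated graded module is free over the commutative ring $\cK[t]$, with $w_{j,r}$ represented by $u_{j,r}^{-1}t^rdu_j$. The determinant of the leading forms of the $w(\beta_l)$ is the term of degree $\sum r_j$ of
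\[\det\Big(\sum_r\beta_l(j,r)u_{j,r}^{-1}t^r\Big)=\sum_{(r'_j)}\det(\beta_l(j,r'_j))\prod_ju_{j,r'_j}^{-1}t^{r'_j}.\]
This term is nonzero, because the monomials in the $u_{j,r}$ are distinct. So the leading forms are independent over $\cK[t]$ and generate the graded submodule. The dimension of the quotient is the degree of their determinant.
\end{proof}

The next two lemmas concern a single differential indeterminate $u$ over a differential field $\cF$ of characteristic zero. In them we write $u_r=\partial^ru$, $\cF_N=\cF(u_0,\ldots,u_N)$ and $\cF_{-1}=\cF$. Let $T$ be an $\cF\langle u\rangle[\partial]$-module of finite dimension over $\cF\langle u\rangle$. A basis of $T$ {\sf has order at most $N$} if the derivatives of its elements have coordinates in $\cF_N$.

\begin{lem}\label{lem-descent}
In a basis of order at most $N$, where $N\geq0$, the reduced echelon basis of any submodule has coordinates in $\cF_{N-1}$.
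\end{lem}
\begin{proof}
Stability under $\partial$ expresses the derivative of each of these coordinates as a polynomial in all of them, with coefficients in $\cF_N$. If their largest order were $N'\geq N$, some derivative would involve $u_{N'+1}$, while these polynomials lie in $\cF_{N'}$.
\end{proof}

For $v\in T$ put $v_r=\partial^rv$ and $w_r=v_r/u_r$. A {\sf relation} is a finite family $P=(P_r)$ in $\cF[\partial]$ with $\sum_rP_rw_r=0$. It {\sf involves} $r$ if $P_r\neq0$.

\begin{lem}\label{lem-key}
\begin{enumerate}
\item If $c$ is the least index with $\partial w_c=0$, then no relation involves an index $r<c$.
\item If no $\partial w_r$ is zero, then all relations are left multiples of a single one.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $v$ generates $T$. For a relation $P\neq0$, let $m(P)=\max_r(\ord P_r+r)$, and let $P^0_r$ be the coefficient of $\partial^{m(P)-r}$ in $P_r$. The operator $\sum P_ru_r^{-1}\partial^r$ annihilates $v$. It has order $m(P)$ and leading coefficient $\lambda_P=\sum P^0_r/u_r\neq0$. Its denominators contain only the $u_r$ with $r$ involved in $P$.

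For an irreducible $h\in\cF\{u\}$, let $\cO_h$ be the localization at $(h)$. It is a discrete valuation ring stable under $\partial$. Call $f\in T$ {\sf regular at $h$} if $\cO_h[\partial]f$ is finitely generated over $\cO_h$. The regular elements form an $\cO_h[\partial]$-module. We use three observations.
\begin{itemize}
\item[(i)] The element $v$ is regular at $h$ if, for some relation $P$, the operator above has coefficients in $\cO_h$ and $\lambda_P$ is a unit of $\cO_h$.
\item[(ii)] If $v$ is regular at $u_r$ and a relation $P$ involves $r$, then $w_r$ is regular at $u_r$. Indeed, the other $w_{r'}$ are regular, hence so is $P_rw_r$, and $P_r$ has its coefficients in $\cF$.
\item[(iii)] Suppose that $f$ has coordinates in $\cF_N$ in a basis of order at most $N$, and that $h$ has order $N$. If $f$ is regular at $h$, then its coordinates have no pole at $h$. Indeed, the coordinates of $\partial^kf$ are polynomials in $u_{N+1},u_{N+2},\ldots$ over $\cF_N$. The coefficient of $u_{N+1}^k$ is the $k$th partial derivative, with respect to $u_N$, of the corresponding coordinate of $f$. A pole would therefore give poles of unbounded order.
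\end{itemize}

1. Put $p=v-uw_c$. Then $\partial w_c=0$ and $\partial^cp=0$. So $T$ is a quotient of a module with basis $w_c,p,\ldots,\partial^{c-1}p$ and constant structure coefficients. By Lemma \ref{lem-descent}, $T$ has a basis, defined over $\cF$, in which these elements have coordinates in $\cF$. Hence $v$ is regular at every $h$. For $r<c$ we have $w_r=w_c+\partial^rp/u_r$, and $\partial^rp\neq0$ by the minimality of $c$. So $w_r$ has a pole at $u_r$. By (ii) and (iii), no relation involves $r$.

2. Suppose that the conclusion is false. Then there are two relations whose vectors $P^0$ are not proportional; otherwise division by a relation with least $m(P)$ would give the conclusion. These two relations are independent over $\cF[\partial]$. Using common left multiples we can eliminate any given index $r$ between them, and get a nonzero relation not involving $r$. By (i) and (ii),
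\begin{equation}\label{eq-reg}
w_r\text{ is regular at }u_r\text{ whenever some relation involves }r.
\end{equation}
Choose a relation $P\neq0$ whose largest involved index $N$ is as small as possible. Eliminating $N$ shows that some relation involves an index $s>N$. Put $y=u_N$ and $m=m(P)$.

{\it A basis of order at most $N$.} Write $P_r=\sum_{k=0}^{m-N}\partial^kP_{r,k}$ with $\ord P_{r,k}\leq N-r$, and put $E_k=\sum_rP_{r,k}w_r$. Each $E_k$ is a combination of $v_0,\ldots,v_N$ over $\cF_N$. Define $z_0=E_{m-N}$ and $z_k=\partial z_{k-1}+E_{m-N-k}$, so that $z_{m-N}=0$. Put
\[\alpha=\sum_{r<N}P^0_r/u_r,\qquad\beta=\sum_{r<N}P^0_rw_r/u_r.\]
Expanding $\partial^{N-r}(v_r/u_r)$ gives $z_0=\lambda_Pv_N-y\beta+e$, where $e$ is a combination of $v_0,\ldots,v_{N-1}$ over $\cF_{N-1}$. Therefore
\begin{equation}\label{eq-wN}
w_N=\frac{z_0-e+y\beta}{P^0_N+\alpha y}.
\end{equation}
It follows that $v_0,\ldots,v_{N-1},z_0,\ldots,z_{m-N-1}$ span $T$, and that their derivatives are combinations of them over $\cF_N$. By Lemma \ref{lem-descent}, $T$ has a basis of order at most $N$ in which all of them have coordinates in $\cF_{N-1}$.

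{\it The coordinates of $w_N$ do not depend on $y$.} If $\alpha=0$, then $\beta=0$ and this is clear. Otherwise \eqref{eq-wN} is bounded at $y=\infty$, and we must exclude its one possible finite pole. If $P_N^0=0$, the pole is at $y=0$ and is excluded by \eqref{eq-reg} and (iii). If $P_N^0\neq0$, it is at the irreducible numerator $h$ of $\lambda_P$. Take a relation $\tilde P$ with $\tilde P^0$ not proportional to $P^0$. Then $\lambda_{\tilde P}$ and $\lambda_P$ are nonproportional linear forms in the $1/u_r$, so $\lambda_{\tilde P}$ is a unit at $h$. By (i), $v$ and $w_N$ are regular at $h$, and (iii) applies.

{\it Conclusion.} The element $w'=\partial w_N$ has coordinates in $\cF_N$. By \eqref{eq-reg} and (iii), they have no pole at $y=0$. With $k=s-N$,
\[w_s=\frac{\partial^k(yw_N)}{u_s}=w_N+\frac{\rho}{u_s},\qquad\rho=\sum_{l=1}^k\binom klu_{s-l}\,\partial^lw_N,\]
and $\rho$ has coordinates in $\cF_{s-1}$. By \eqref{eq-reg} and (iii), $\rho=0$. If $k=1$, this says $yw'=0$. If $k\geq2$, the coefficient of $u_{s-1}$ in $\rho$ is $kw'+y\,\partial w'/\partial y$, computed coordinatewise. So each coordinate of $w'$ is $y^{-k}$ times an element of $\cF_{N-1}$. Having no pole at $y=0$, it vanishes. In both cases $\partial w_N=0$, a contradiction.
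\end{proof}

By Lemma \ref{lem-dep}, the $\xi_i$ with $i\in I$ form the only minimal $\cD$-dependent subfamily. Choose a set $X$ of $|I|-1$ indices such that their projections to $\Omega_X$ still have rank $|I|-1$. Projecting does not change their linear relations. By Lemma \ref{lem-jacobi}, both $I$ and $X$ can be read from the exponent vectors. After discarding the polynomials outside $I$ and the coordinates outside $X$, we may thus assume, for the rest of this section, that $I=\{1,\ldots,n\}$. Define
\[J_i^*:=\Jac\big((\Lambda_l)_{l\neq i};\{1,\ldots,n-1\}\big)\leq J_i.\]
For $c\in(\bbN\cup\{\infty\})^{n-1}$, let $X(c)=\{j\mid c_j=\infty\}$, and let $\pi_c$ be the projection onto the coordinates $(j,r)$ with $r<c_j$. Call $c$ {\sf tight} if $\dim\pi_c(\Lambda)=|X(c)|$. Let $\kappa(c)$ be the dimension of the space of rational vectors $(t_j)_{j\notin X(c)}$ such that
\[\sum_{j\notin X(c)}t_j\sum_r\alpha(j,r)=0\quad\text{for all }\alpha\in\Lambda\cap\ker\pi_c.\]
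Finally, put
\[g(c):=\sum_{j\notin X(c)}c_j+\kappa(c)+\Jac(\Lambda,\ldots,\Lambda;X(c)).\]

\begin{thm}\label{thm-order}
For $i=1,\ldots,n$,
\[\ord(\dres(\fP),A_i)=J_i^*-\max\{g(c)\mid c\text{ is tight}\}.\]
\end{thm}
\begin{proof}
The $\xi_l$, $l\neq i$, are independent over $\cD$. So $T_i=\Omega/\sum_{l\neq i}\cD\xi_l$ has finite dimension. This dimension is $J^*_i$, by Lemma \ref{lem-jacobi} applied to $\beta_l=\sum_hb_{l,h}\alpha_{l,h}$ and by multilinearity. By Lemma \ref{lem-dep}, the submodule of $T_i$ generated by $\xi_i$ has dimension $\omega_i$. Hence
\[\omega_i=J_i^*-\dim T,\qquad T:=\Omega\Big/\sum_l\cD\xi_l.\]
The module $T_i$ is defined over the differential field generated by $U$ and the $b_{l,h}$ with $l\neq i$. By Lemma \ref{lem-descent}, applied to each $b_{i,h}$, the submodule generated by $\xi_i$ is defined over the same field. It therefore contains every $w(\alpha_{i,h})$. Thus $T=\Omega/\cD w(\Lambda)$.

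Given $c$, put $X=X(c)$ and $m=|X|$. Let $\Omega_c$ and $T_c$ be the quotients of $\Omega$ and $T$ by the submodule generated by the $\partial w_{j,c_j}$, $j\notin X$. Then $\Omega_c=\Omega_X\oplus\Omega'$, where $\dim\Omega'=\sum_{j\notin X}(c_j+1)$. By \eqref{eq-w}, $w_{j,r}=w_{j,c_j}$ in $\Omega'$ for $r\geq c_j$.

Suppose that $c$ is tight. The $w(\alpha)$ with $\alpha\in\Lambda\cap\ker\pi_c$ are constant combinations of the $w_{j,c_j}$. They generate a submodule of $\Omega'$ of dimension $n-1-m-\kappa(c)$. Complete $\Lambda\cap\ker\pi_c$ to $\Lambda$ by vectors $\beta_1,\ldots,\beta_m$. As $T_c$ has finite dimension, the projections of the $w(\beta_l)$ to $\Omega_X$ are independent over $\cD$. So the submodule generated by the $w(\beta_l)$ meets $\Omega'$ trivially. Lemma \ref{lem-jacobi} now gives $\dim T_c=g(c)$. In particular $g(c)\leq\dim T$.

Now let $c_j$ be the least $r$ with $\partial w_{j,r}=0$ in $T$, or $\infty$ if there is none. Then $T=T_c$, and it remains to prove that $c$ is tight. Since $T$ has finite dimension, $\dim\pi_c(\Lambda)\geq m$. Suppose that $\beta_0,\ldots,\beta_m\in\Lambda$ have independent images under $\pi_c$. As $\Omega_c$ has rank $m$, there are $\mu_l\in\cD$, not all zero, with $\sum\mu_lw(\beta_l)=0$ in $\Omega_c$. Put $\mu_{j,r}=\sum_l\beta_l(j,r)\mu_l$. By independence, there is a $j$ such that $\mu_{j,r}\neq0$ for some $r<c_j$. Fix it.

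Let $\cF$ be generated by the $b_{l,h}$ and the variables other than $u_j$, and let $v$ be the image of $du_j$ in $T$. The summands of $\Omega_c$ other than the $j$th are defined over $\cF$, as are the components of the $w(\beta_l)$ in them. So $(\mu_l)$ is a $\cK$-linear combination of tuples $(\nu_l)$ over $\cF[\partial]$ for which $\sum\nu_lw(\beta_l)$ has no component outside the $j$th summand. Since $w(\beta_l)=0$ in $T$, each such tuple gives a relation $(\sum_l\beta_l(j,r)\nu_l)_r$ for $v$. Hence $(\mu_{j,r})_r$ is a $\cK$-linear combination of relations.

If $c_j<\infty$, this contradicts Lemma \ref{lem-key}(1). If $c_j=\infty$, Lemma \ref{lem-key}(2) gives $\mu_{j,r}=\mu P_r$ for a relation $P\neq0$ and some $0\neq\mu\in\cD$. Then $\mu\sum P_rw_{j,r}=0$ in the free module $\cD du_j$. This is impossible, because $\lambda_P\neq0$.
\end{proof}

\begin{ex}
Let $M=u_1u_{1,s}$ with $s\geq1$, and
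\[\bbF_1=a_{1,0}+a_{1,1}Mu_{2,1},\qquad\bbF_2=a_{2,0}+a_{2,1}Mu_2,\qquad\bbF_3=a_{3,0}+a_{3,1}M.\]
Here $\gamma=0$ and $J=J^*=(s,s+1,s+1)$. The tight vectors are $(0,0)$ and $(\infty,0)$, with $g(0,0)=0$ and $g(\infty,0)=s$. So $\omega=(0,1,1)$ for every $s$. This agrees with solving $\bbF_3=\bbF_2=0$ for $M$ and $u_2$ and substituting in $\bbF_1$.
\end{ex}

\section{The prolonged system and its Wronskians}\label{sec-L}

We return to an arbitrary Laurent differentially essential $\fP$. The {\sf prolonged system} consists of the $L=\sum_{i\in I}(\omega_i+1)$ polynomials $\partial^k\bbF_i$ with $i\in I$ and $k\leq\omega_i$. Let $V=\oplus_{i\in I}V_i$ be the $\bbQ$-vector space whose coordinates are the corresponding $\partial^ka_{i,h}$. Then $R\in\bbQ[V]$, and we put $H=\{R=0\}$. All varieties below are defined over $\bbQ$, and points are complex. By Lemma \ref{lem-dep}, the $L$ forms $\partial^k\xi_i$ span a space $\Sigma\subset\Omega$ of dimension $L-1$.

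\begin{lem}\label{lem-slice}
Let $\Gamma$ be a finitely generated lattice of Laurent monomials containing those of all the $\partial^k\bbF_i/M_{i,0}$ of the prolonged system, and let $\bbT$ be the torus with character lattice $\Gamma$. The zero set $Z_\bbT\subset\bbT\times V$ of the prolonged system is irreducible and has dense image in $H$. Suppose that $m_1,\ldots,m_e\in\Gamma$ are such that the $dm_l/m_l$ are a basis of $\cK w(\Gamma)/\Sigma$. Then the map
\[Z_\bbT\to H\times(\bbC^*)^e,\qquad(x,a)\mapsto(a,m_1(x),\ldots,m_e(x))\]
is dominant and generically finite.
\end{lem}
\begin{proof}
The equations are triangular in the $\partial^ka_{i,0}$, with solution $\partial^ka_{i,0}=\partial^k\zeta_i$. So $Z_\bbT$ is the product of $\bbT$ and an affine space. By (R1) and (R2), the ideal of its image in $V$ is $(R)$. Source and target of the map have the same dimension, and the hypothesis says that its differential is generically injective.
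\end{proof}

Take for $\Gamma$ the lattice generated by the variables $u_{j,r}$ that occur. The $m_l$ can then be chosen among these variables. Give them general nonzero rational values, and call the remaining variables $x_1,\ldots,x_{L-1}$. The prolonged system becomes a vector
\[f(a)=(f_{i,k}(a))\in\bbQ[x_1^{\pm1},\ldots,x_{L-1}^{\pm1}]^L,\]
which depends linearly on $a\in V$. By Lemma \ref{lem-slice}, the $a$ for which $f(a)$ has a zero in $\bbT_0=(\bbC^*)^{L-1}$ are dense in $H$. Let $\cQ_{i,k}$ be the projection of the Newton polytope of $\partial^k\bbF_i$ to the exponents of $x$, and let $\cQ=\sum\cQ_{i,k}$.

The {\sf Wronskian space} of $\fP$ is
\[\cW:={\rm span}_\bbQ\{\det(f(a_1),\ldots,f(a_L))\mid a_1,\ldots,a_L\in V\}.\]
We write $\cW^m$ for the span of the products of $m$ of its elements. It is supported in $m\cQ$. The matrix of $f$ has one block for each $i\in I$. So $\cW$ is the product of the spaces spanned by the Wronskians, evaluated at $t=0$, of $\omega_i+1$ functions of the form $t^kM_{i,h}$, where $\partial t=1$. For $\omega_i=1$, for example, the $i$th factor is spanned by the products $M_{i,h}M_{i,h'}$ and the polynomials $M_{i,h}\partial M_{i,h'}-M_{i,h'}\partial M_{i,h}$.

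For $x\in\bbT_0$, the map $a\mapsto f(a)(x)$ is onto $\bbC^L$, by triangularity. This defines a map $\psi$ from $\bbT_0$ to the Grassmannian of $L$-dimensional quotients of $V$. Let $Y$ be the closure of its image and $E$ the universal quotient bundle on $Y$. Each $a\in V$ gives a section $s_a$ of $E$, which pulls back to $f(a)$. In the Pl\"ucker embedding, $\cO(1)=\det E$ and the homogeneous coordinate ring of $Y$ is $S=\oplus_m\cW^m$. Put
\[Z=\{(y,a)\in Y\times V\mid s_a(y)=0\}.\]
Let $H^\circ\subset H$ be the set where the separants $\partial R/\partial(\partial^{\omega_i}a_{i,0})$, $i\in I$, are all nonzero. It is dense, by (R2).

\begin{prop}\label{prop-birational}
The projection maps $Z$ onto $H$ and is an isomorphism over $H^\circ$. Moreover $\dim Y=L-1$ and $\deg Y\leq(L-1)!\,\vol(\cQ)$.
\end{prop}
\begin{proof}
The variety $Z$ is a vector bundle over $Y$, with fibre $K_y=\ker(V\to E_y)$. So it is irreducible. Its image is closed, and hence equals $H$.

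Identify $V_i$ with $(\bbQ[t]/t^{\omega_i+1})^{l_i+1}$ by Taylor coefficients. For $y=\psi(x)$, the space $K_y$ is defined by the congruences $\sum_ha_{i,h}(t)M_{i,h}(t)\equiv0$ modulo $t^{\omega_i+1}$. So $K_y$ is stable under the projections to the $V_i$ and under multiplication by $t$. These conditions are closed, so they hold for every $y\in Y$.

Let $(y,a)\in Z$. Since $a\in K_y\subset H$, the differential $dR_a$ vanishes on $K_y$. Hence so do the $L$ linear forms
\[b\mapsto dR_a(t^kb_i),\qquad i\in I,\quad 0\leq k\leq\omega_i,\]
where $b_i$ is the component of $b$ in $V_i$. If $a\in H^\circ$, the form with $k=\omega_i$ is nonzero for each $i$. Since $t^{\omega_i+1}=0$ on $V_i$, the $L$ forms are then independent. So $K_y$ is their common kernel, and $y$ is a regular function of $a\in H^\circ$. This proves the first statement.

Now $\dim Y+\dim V-L=\dim V-1$ gives $\dim Y=L-1$. Thus $\psi$ is generically finite. Hyperplane sections of $Y$ pull back to polynomials supported in $\cQ$, so Bernstein's theorem \cite{Be} bounds $\deg Y$.
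\end{proof}

\section{Determinantal formulas}\label{sec-formulas}

Put $d=L-1$ and $\delta=\deg Y$. For $m\geq1$, define the {\sf Wronskian Sylvester matrix} $\cS_m(a)$ as follows. Its columns are indexed by a basis of $\cW^m$. Its rows are the coordinate vectors of the polynomials
\begin{equation}\label{eq-rows}
\varphi\cdot\det(f(a),f(b_2),\ldots,f(b_L)),
\end{equation}
where $\varphi$ runs over a basis of $\cW^{m-1}$ and $b_2,\ldots,b_L$ over a basis of $V$. The entries are linear forms in $a$. Each polynomial \eqref{eq-rows} is a combination of the $f_{i,k}(a)$, with multipliers that do not depend on $a$.

Let $\Ch(\ell_0,\ldots,\ell_d)$ be the Chow form of $Y$. It vanishes exactly when the linear forms $\ell_j$ have a common zero on $Y$, and it is a form of degree $\delta$ in $\ell_0\wedge\cdots\wedge\ell_d$ \cite[Chapter 3]{GKZ}. The next lemma rests on Cayley's classical equations for a variety in terms of its Chow form.

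\begin{lem}\label{lem-chow}
Let $B$ be a $\bbC$-algebra, $\ell_0,\ldots,\ell_d\in S_1\otimes B$, and $m\geq\delta$. Let $N_m$ be the part of degree $m$ of $S\otimes B/(\ell_0,\ldots,\ell_d)$.
\begin{enumerate}
\item The element $\Ch(\ell_0,\ldots,\ell_d)$ annihilates $N_m$.
\item If $B=\bbC$ and the differential of $\Ch$ at $(\ell_0,\ldots,\ell_d)$ is nonzero, then $\dim N_m\leq1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $p,q$ be linear forms and $y$ a point of the affine cone over $Y$. The contraction of $p\wedge q\wedge\ell_1\wedge\cdots\wedge\ell_d$ with $y$ is a product of $d+1$ linear forms that vanish at $y$. So $\Ch$ vanishes on it. This is an identity of degree $\delta$ in $S$, polynomial in $p$, $q$ and the $\ell_j$. Putting $\Phi=\Ch(\,\cdot\,,\ell_1,\ldots,\ell_d)$ and reducing the identity, we get
\[\Phi\big(p(y)\,q-q(y)\,p\big)\equiv0\pmod{\ell_1(y),\ldots,\ell_d(y)}.\]
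With $q=\ell_0$, this gives $\Phi(\ell_0)p^\delta\in(\ell_0,\ldots,\ell_d)$. The powers $p^\delta$ span $S_\delta$, which proves 1.

For 2, after reordering we may assume that the differential $\chi$ of $\Phi$ at $\ell_0$ is nonzero. Take $q=\ell_0+\varepsilon q'$. The coefficient of $\varepsilon$ gives
\[\chi(q')p^\delta-\chi(p)p^{\delta-1}q'\in(\ell_0,\ldots,\ell_d).\]
The powers $p^{\delta-1}$ with $\chi(p)\neq0$ span $S_{\delta-1}$. So the ideal contains $S_{m-1}\cdot\ker\chi$, which has codimension at most one in $S_m$.
\end{proof}

\begin{thm}\label{thm-gcd}
Let $\fP$ be Laurent differentially essential and $m\geq\delta$; for instance, let $m=(L-1)!\,\vol(\cQ)$. Then $\dres(\fP)$ is the greatest common divisor of the minors of order $\dim\cW^m$ of $\cS_m$. For a complex point $a$, the columns of $\cS_m(a)$ are independent if and only if $R(a)\neq0$.
\end{thm}
\begin{proof}
If $f(a)$ vanishes at $x\in\bbT_0$, evaluation at $x$ is a nonzero functional on $\cW^m$ that kills every row. Such $a$ are dense in $H$, so $R$ divides all the minors.

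Consider the sections $s_a\wedge\beta$ of $\det E$, for $\beta\in\bigwedge^{L-1}V$. The rows of $\cS_m(a)$ span the part of degree $m$ of the ideal they generate in $S$. Since $V$ generates $E$, these sections cut out the zero scheme of $s_a$. Choose general $\beta_0,\ldots,\beta_d$ and put $\ell_j=s_a\wedge\beta_j$. If $R(a)\neq0$, then $s_a$ has no zero on $Y$, so the $\ell_j$ have no common zero. By Lemma \ref{lem-chow}(1), the columns of $\cS_m(a)$ are independent. Hence the greatest common divisor is $R^\mu$ for some $\mu\geq1$.

Take $a\in H^\circ$ and $b$ with $dR_a(b)\neq0$, and work over $B=\bbC[\theta]_{(\theta)}$. By Proposition \ref{prop-birational}, the zero scheme of $s_{a+\theta b}$ in $Y\times{\rm Spec}\,B$ is a single reduced point $(y,0)$. Also $Y$ is smooth at $y$, because $H^\circ$ is smooth. For general $\beta_j$, the forms $\ell_j(\theta)=s_{a+\theta b}\wedge\beta_j$ cut out the same scheme. Indeed, the $\beta_j$ are a frame of $\bigwedge^{L-1}E$ near $y$, and $d+1$ general members of a linear system without base points on $Y\setminus\{y\}$ have no common zero there. For the same reasons, $\ell_1(0),\ldots,\ell_d(0)$ cut $Y$ in a finite set, transversally at $y$.

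By Poisson's formula, $\Ch(\ell_0(\theta),\ldots,\ell_d(\theta))$ is a unit times the product of the values of $\ell_0(\theta)$ at the $\delta$ zeros of $\ell_1(\theta),\ldots,\ell_d(\theta)$. Only the factor from the branch through $y$ vanishes at $\theta=0$, and it vanishes to order one. Thus $\Ch$ has a simple zero along the family.

By Lemma \ref{lem-chow} and Nakayama's lemma, the $B$-module $N_m$ is cyclic and is annihilated by $\theta$. The quotient of $\cW^m\otimes B$ by the rows of $\cS_m(a+\theta b)$ is a quotient of $N_m$, so it has length at most one. Some minor therefore vanishes to order at most one at $\theta=0$, and $\mu=1$.
\end{proof}

Kalman's decomposition of a linear system \cite{Ka} now gives a Macaulay style formula. Fix $m\geq\delta$, put $N=\dim\cW^m$, and choose a rational point $b\in V$ at which $\cS_m(b)$ has rank $N$. Constant row operations bring $\cS_m(b)$ to the form $\binom{\rm Id}{0}$. The same operations bring the generic matrix $\cS_m(a)$ to a form $\binom GB$. Let $K$ be a maximal set of rows of $B,BG,\ldots,BG^{N-1}$ that is independent over $\bbQ(V)$. Complete it to a basis with a set $\Pi$ of rows of the identity matrix.

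\begin{cor}\label{cor-macaulay}
With this notation,
\[\frac{R(a)}{R(b)}=\det\binom K{\Pi G}\Big/\det\binom K\Pi.\]
The rows of the matrix in the numerator are coordinate vectors of combinations of the $f_{i,k}(a)$. Up to sign, the denominator is a minor of that matrix.
\end{cor}
\begin{proof}
After the row operations, $\cS_m(a+\theta b)$ is $\binom{G+\theta\,{\rm Id}}B$. The quotient of $\bbQ(V)[\theta]^N$ by its rows is $\bbQ(V)^N/\langle K\rangle$, with $\theta$ acting as $-G$. So the monic greatest common divisor of its maximal minors is the determinant of $\theta+G$ on this space. By Theorem \ref{thm-gcd} and Gauss's lemma, it is also $R(a+\theta b)/R(b)$. Set $\theta=0$. The last two statements hold by construction.
\end{proof}

The entries of $K$ need not be linear in $a$. We next give a formula with linear entries and a better bound on the size. For a finite dimensional space $\cN$ of Laurent polynomials in $x$, let $C_p(\cN)$ be the space of alternating $p$-linear forms $g$ on $\bbQ[x^{\pm1}]^L$ such that
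\[g(f(a_1),\ldots,f(a_p))\in\cN\quad\text{for all }a_1,\ldots,a_p\in V.\]
By triangularity, the images under $f$ of the $L$ basis vectors corresponding to the $\partial^ka_{i,0}$ are a basis of $\bbQ[x^{\pm1}]^L$. So $\dim C_p\leq\binom Lp\dim\cN$. Contraction with $f(a)$ gives a complex
\begin{equation}\label{eq-complex}
0\to C_L\to\cdots\to C_1\to C_0=\cN,
\end{equation}
whose matrices are linear in $a$. Its last map is the Sylvester map $(g_{i,k})\mapsto\sum g_{i,k}f_{i,k}(a)$.

Let $\tilde Y\to Y$ be a resolution of singularities over $\bbQ$, with canonical bundle $K_{\tilde Y}$. On $\bbT_0$ the bundle $E$ is trivialized. So a section of $K_{\tilde Y}\otimes(\det E)^{L+1}$ pulls back to $\varphi\,dx_1\cdots dx_d/(x_1\cdots x_d)$ for a rational function $\varphi$. Let $\cN_{\rm ad}$ be the space of these functions.

\begin{lem}\label{lem-adjoint}
The elements of $\cN_{\rm ad}$ are Laurent polynomials supported in the interior of $(L+1)\cQ$. Moreover, for all $p\geq0$ and $q>0$,
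\[H^q\big(\tilde Y,K_{\tilde Y}\otimes(\det E)^{L+1}\otimes\textstyle\bigwedge^pE^*\big)=0.\]
\end{lem}
\begin{proof}
A rational map from a smooth variety to $\tilde Y$ is defined in codimension one. Hence $\varphi$ is regular on $\bbT_0$. Let $\nu$ be a primitive weight vector, and consider the corresponding toric divisor. Along it, $\det E$ is generated by an element of $\cW$, which has order at least $\min_\cQ\nu$, and the invariant volume form has a simple pole. So $\varphi$ has order at least $1+(L+1)\min_\cQ\nu$. This proves the first claim.

The Kawamata--Viehweg theorem \cite[Theorem 4.3.1]{La} states that, on a smooth projective variety, the product of the canonical bundle and a nef and big line bundle has no higher cohomology. Since $\det E$ is nef and big on $\tilde Y$, this settles $p=0$.

For $1\leq p\leq L$ we argue as in \cite{De}. Put $j=L-p$. The bundle is then a direct summand of $K_{\tilde Y}\otimes E^{\otimes j}\otimes(\det E)^L$. Let $P$ be the $j$-fold fibre product of $\mathbb P(E)$ over $\tilde Y$, and let $\Theta$ be the product of its $j$ tautological quotient line bundles. We have $K_P=K_{\tilde Y}\otimes(\det E)^j\otimes\Theta^{-L}$. So the larger bundle has the same cohomology as $K_P\otimes\Theta^{L+1}\otimes(\det E)^{L-j}$. Now $\Theta$ is nef and relatively ample, and $L-j\geq1$. Hence $\Theta^{L+1}\otimes(\det E)^{L-j}$ is nef and big, and the theorem applies again.
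\end{proof}

When \eqref{eq-complex} is exact over $\bbQ(V)$, its determinant is computed by Cayley's rule \cite[Appendix A]{GKZ}. One chooses in turn nonsingular square submatrices $\cM_p$ of the maps $C_p\to C_{p-1}$, where $\cM_p$ uses exactly those basis elements of $C_{p-1}$ that $\cM_{p-1}$ did not use.

\begin{thm}\label{thm-complex}
Let $\fP$ be Laurent differentially essential. Take $\cN=\cN_{\rm ad}$, or $\cN=\cW^m$ with $m$ sufficiently large. Then the complex \eqref{eq-complex} is exact over $\bbQ(V)$ and, up to a nonzero rational factor,
\[\dres(\fP)=\frac{\det(\cM_1\oplus\cM_3\oplus\cdots)}{\det(\cM_2\oplus\cM_4\oplus\cdots)}.\]
For $\cN_{\rm ad}$, the two matrices have size at most $2^{L-1}$ times the number of interior lattice points of $(L+1)\cQ$.
\end{thm}
\begin{proof}
In the first case put $Y'=\tilde Y$ and $\cO'=K_{\tilde Y}\otimes(\det E)^{L+1}$. In the second put $Y'=Y$ and $\cO'=\cO(m)$. In both cases $\cN=H^0(Y',\cO')$, and the bundles $\cO'\otimes\bigwedge^pE^*$ have no higher cohomology. This follows from Lemma \ref{lem-adjoint} and from Serre's theorems, respectively.

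An element of $C_p$ is a map from the trivial bundle $\bigwedge^pV$ to $\cO'$ that factors through $\bigwedge^pE$ over a dense subset, and hence everywhere. Thus $C_p=H^0(Y',\cO'\otimes\bigwedge^pE^*)$.

The zero scheme $Z'$ of the section $(y,a)\mapsto s_a(y)$ on $Y'\times V$ is a vector subbundle of codimension $L$. So the Koszul complex of this section resolves $\cO_{Z'}$. Twist it by $\cO'$. By the vanishing above, $C_\bullet\otimes\bbQ[V]$ computes the cohomology of $\cO'$ on $Z'$. The complex lies in nonpositive cohomological degrees, and sheaf cohomology lies in nonnegative ones. Hence the complex is a free resolution of the $\bbQ[V]$-module $H^0(Z',\cO')$.

By Proposition \ref{prop-birational}, $Z'\to H$ is proper and birational. So this module is supported on $H$ and has length one at the prime $(R)$. The order of the determinant of a generically exact complex at a prime of height one is the alternating sum of the lengths of its homology there \cite[Appendix A]{GKZ}. The determinant is therefore $R$. The bound on the size follows from Lemma \ref{lem-adjoint}.
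\end{proof}

\begin{rem}
If the $\bbF_i$ are polynomials of degree at most $D$, then $\cQ$ lies in $LD$ times the standard simplex. The determinants in Theorem \ref{thm-gcd} and Corollary \ref{cor-macaulay} then have size $(LD)^{O(L^2)}$. Those in Theorem \ref{thm-complex}, for $\cN_{\rm ad}$, have size $(LD)^{O(L)}$.
\end{rem}

\section{Degree bounds}\label{sec-degree}

Counting the sizes of the $\cM_p$ in Theorem \ref{thm-complex} gives the exact total degree,
\[\deg\dres(\fP)=\sum_{p=1}^L(-1)^{p+1}p\,\dim C_p(\cN).\]
We now bound $\deg(R,A_i)$, the degree in the elements of $A_i$ and their derivatives. Mixed volumes are normalized with respect to the lattice in use, so that they count roots. For a family of polytopes indexed by pairs, $\MV_{-(i,k)}$ is the mixed volume of all members except the one with index $(i,k)$.

\begin{lem}\label{lem-count}
In the situation of Lemma \ref{lem-slice}, suppose that each $\partial^k\bbF_i/M_{i,0}$ is supported in a lattice polytope $\cP_{i,k}$. Let $\sigma_l$ be the segment from $0$ to the exponent of $m_l$. Then, for $i\in I$,
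\[\deg(R,A_i)\leq\sum_{k=0}^{\omega_i}\MV\big(\sigma_1,\ldots,\sigma_e,(\cP_{j,l})_{(j,l)\neq(i,k)}\big).\]
\end{lem}
\begin{proof}
Take general $a\in V$, $b\in V_i$ and $c\in(\bbC^*)^e$. Since $R$ is irreducible, $R(a+\theta b)$ has $\deg(R,A_i)$ distinct nonzero roots, and each gives a general point of $H$. Consider the prolonged system with coefficients $a+\theta b$, together with the equations $m_l=c_l$. By Lemma \ref{lem-slice}, each root yields an isolated solution $(x,\theta)\in\bbT\times\bbC^*$. The Newton polytopes lie in $\cP_{i,k}\times[0,1]$ for the derivatives of $\bbF_i$, and in $\cP_{j,l}$ or $\sigma_l$ for the other equations. Bernstein's bound on isolated solutions \cite{Be}, expanded by multilinearity, is the stated sum.
\end{proof}

\begin{thm}\label{thm-degree}
Let $\fP$ be Laurent differentially essential and $i\in I$.
\begin{enumerate}
\item We have $\deg(R,A_i)\leq\sum_{k=0}^{\omega_i}\MV_{-(i,k)}\big((\cQ_{j,l})\big)$.
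\item Let $\tau\in\bbN^n$ satisfy $\tau_j\geq\omega_j$ for all $j$, and let $\Gamma$ be a lattice of monomials of rank $\sum_j(\tau_j+1)-1$. Let $\cP_{j,0}\subseteq\cdots\subseteq\cP_{j,\tau_j}$ be polytopes with vertices in $\Gamma$ such that $\partial^l\bbF_j/M_{j,0}$ is supported in $\cP_{j,l}\cap\Gamma$. If the mixed volumes $\MV_{-(j,l)}$ of this family are not all zero, then
\[\deg(R,A_i)\leq\sum_{k=0}^{\omega_i}\MV_{-(i,k)}\big((\cP_{j,l})\big).\]
\end{enumerate}
\end{thm}
\begin{proof}
Part 1 is Lemma \ref{lem-count} with the $m_l$ equal to the variables specialized in Section \ref{sec-L}.

For part 2, call an index $(j,l)$ {\sf extra} if $\omega_j<l\leq\tau_j$. The number of extra indices is $\dim\cK w(\Gamma)/\Sigma$. Let $\Delta_{j,l}\subset\Omega$ be spanned by the $w(\beta)$, where $\beta$ is a difference of two vertices of $\cP_{j,l}$. Then $\partial^l\xi_j\in\Delta_{j,l}$. We claim that every set $X$ of extra indices satisfies
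\[\dim\Big(\Sigma+\sum_{(j,l)\in X}\Delta_{j,l}\Big)\geq L-1+|X|.\]
Suppose first that some $j_0\in I$ contributes no index to $X$. Take the forms $\partial^l\xi_j$ with $l\leq\omega_j$ or $(j,l)\in X$, and omit $\partial^{\omega_{j_0}}\xi_{j_0}$. By Lemma \ref{lem-dep} they are independent, and there are $L-1+|X|$ of them.

Suppose instead that every $j\in I$ contributes. By the inclusions, the sum contains the spaces $\Delta_{j,l}$ of $L+|X|$ of the polytopes. At least $L-1+|X|$ of these occur in a nonzero mixed volume, so their directions span a space of at least that dimension. This proves the claim.

By Rado's theorem, we can choose a difference of vertices in each extra polytope so that the corresponding forms are a basis of $\cK w(\Gamma)/\Sigma$. Apply Lemma \ref{lem-count} to these monomials. Each $\sigma_l$ lies in a translate of its extra polytope, and mixed volumes are monotone.
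\end{proof}

\begin{cor}
\begin{enumerate}
\item If $\fP$ is super essential and $\ags(\fP)$ is algebraically essential, then $\deg(R,A_i)\leq\sum_{k=0}^{\omega_i}\MV_{-(i,k)}(\ags(\fP))$.
\item Let $\fP$ be obtained from a dense generic system, of orders $s_j$, by deleting monomials. Then the mixed volume bound of \cite{LYG} for the dense system also bounds $\deg(R,A_i)$.
\end{enumerate}
\end{cor}
\begin{proof}
The support of $\partial^l\bbF_j$ increases with $l$. For 1, take $\tau_j=J_j-\gamma$ and the lattice generated by the differences within each support. Algebraic essentiality makes all the mixed volumes positive. For 2, take $\tau_j=\sum_{l\neq j}s_l$, which is at least $\omega_j$, and translates of the Newton polytopes of the derivatives of the dense polynomials. Their mixed volumes are not all zero, since they bound the degrees of the dense resultant.
\end{proof}

Part 1 gives the bounds of \cite[Theorems 6.18 and 6.20]{R} on $\deg(R,A_i)$ without any hypothesis on the specialization. In particular it applies to the systems of Theorem \ref{thm-zero}.

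\section{Conclusions}

For every Laurent differentially essential system, $\dres(\fP)$ is obtained exactly by the following steps.
\begin{enumerate}
\item Read the orders $\omega_i$ from the exponent vectors, by Theorem \ref{thm-order}.
\item Differentiate $\bbF_i$ up to order $\omega_i$, and specialize the superfluous variables to obtain $L$ polynomials in $L-1$ variables.
\item Form the matrix $\cS_m$. Take the greatest common divisor of its maximal minors, or the quotient in Corollary \ref{cor-macaulay}.
\end{enumerate}
This answers the question of \cite{R} on quotients of determinants. By Theorem \ref{thm-zero}, no general answer exists among the formulas with monomial rows and columns considered there.

Two points remain open. The smaller formula of Theorem \ref{thm-complex} uses a space $\cN_{\rm ad}$ defined through a resolution of singularities, and an elementary basis of this space would be useful in computations. Also, we have determined the degree as an alternating sum of dimensions, but in terms of the supports alone we have only upper bounds.

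\end{document}
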